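# A short proof that order bases are uniform bases and uniform bases are Schauder bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Rosendal, Taylor and Tradacete proved that, in a Banach lattice $X=[e_n]$, order bases and $\sigma$-order bases coincide, such bases are uniform bases, and uniform bases are Schauder bases. We give a proof of the whole theorem, in ZFC, that takes about a page and uses nothing deeper than the Baire category theorem. It needs no descriptive set theory, no renorming and no bibasis theorem. We also show that order bases and $\sigma$-order bases coincide in every Banach lattice, separable or not.

## 1. Introduction

### The theorem

Let $X$ be a real Banach lattice. Call $z\in X$ an *eventual bound* of a sequence $(r_n)$ if $|r_n|\le z$ for all but finitely many $n$. As in [1], the sequence is

- *order null* ($\mathsf o$-null) if some decreasing net of eventual bounds has infimum $0$;
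- *$\sigma$-order null* ($\sigma\mathsf o$-null) if some decreasing sequence of eventual bounds has infimum $0$;
- *uniformly null* ($\mathsf u$-null) if there is $w\ge0$ such that $w/m$ is an eventual bound for every $m\geq 1$.

A $\mathsf u$-null sequence is both norm null and $\sigma\mathsf o$-null, and a $\sigma\mathsf o$-null sequence is $\mathsf o$-null.

Let $C$ be one of $\mathsf o,\sigma\mathsf o,\mathsf u$, and let $(e_n)_{n\ge1}$ be a sequence in $X$. A *$C$-expansion* of $x$ is a scalar sequence $(a_k)$ such that $\big(x-\sum_{k\le n}a_ke_k\big)_n$ is $C$-null. We call $(e_n)$ a *$C$-basis* if every $x\in X$ has exactly one $C$-expansion. Its *coordinate functionals* are then defined by $e_k^\sharp(x)=a_k$. They are not assumed to be continuous. The same definition with norm convergence gives *Schauder bases*. We write $[e_n]$ for the norm-closed linear span.

**Theorem 1.** *Let $(e_n)$ be a sequence in a Banach lattice $X$ with $X=[e_n]$. Consider the statements:*

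1. *$(e_n)$ is an order basis for $X$;*
2. *$(e_n)$ is a $\sigma$-order basis for $X$;*
3. *$(e_n)$ is a uniform basis for $X$;*
4. *$(e_n)$ is a Schauder basis for $X$.*

*Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$, and each implication preserves the coordinate functionals. In particular, these functionals are continuous.*

### Previous proofs

Theorem 1 is the main theorem on lattices of Avilés, Rosendal, Taylor and Tradacete [1, Theorem 1.2]. It answered questions of Gumenchuk, Karlova and Popov [4] and of Taylor and Troitsky [3]. The proof of $(2)\Rightarrow(3)$ in [1] assumes analytic determinacy. The same authors removed that assumption in October 2026 [2, Theorem A]. The simplest complete proof I know of combines three papers, as follows.

**For $(2)\Rightarrow(3)$,** the paper [2] introduces the norm
$$\rho(x)=\inf\{\|u\| : |P_nx|\le u\text{ for all }n\},$$
where $P_n$ are the partial sum maps. Its main step is the completeness of $(X,\rho)$, proved by diagonalising a doubly indexed family of order bounds. The inverse mapping theorem then shows that $\rho$ is equivalent to the given norm. From this, [2] deduces that the basis is Schauder and satisfies a maximal inequality for finite sums. Uniform convergence finally comes from the bibasis theorem [3, Theorems 2.1 and 3.1], whose proof is a separate blocking argument.

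**The implication $(3)\Rightarrow(4)$** is not covered by [2, Theorem A], because a uniform basis need not be an order basis. It is proved in [1] by descriptive set theory. One shows that uniform convergence is a Borel relation. One then uses two theorems: a map between Polish spaces with Borel graph is Borel, and a Borel homomorphism of Polish groups is continuous.

**The equivalence $(1)\Leftrightarrow(2)$** is a short separability argument [1, Proposition 2.4].

### What is new

The statement of Theorem 1 and its validity in ZFC are due to [1, 2]. The proof below removes three parts of the argument just described.

- **The renorming and its completeness proof.** We describe convergence by *sets* of eventual bounds, with no monotonicity required. The diagonal construction then becomes a union of sets (Lemma 3). Baire's theorem supplies a single series, and uniqueness of expansions is applied to its sum (Proposition 4).
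- **The bibasis theorem.** We dominate the remainders $R_nx=x-P_nx$ for all $n$ at once. Uniform convergence follows directly from the identity $R_nx=R_n(x-v)$, which holds for large $n$ when $v$ is a finite linear combination of the $e_k$. There is no detour through Schauder bases.
- **The descriptive set theory.** Proposition 4 treats the three convergences together, so it also gives $(3)\Rightarrow(4)$.

Theorem 5, which removes the hypothesis $X=[e_n]$ from $(1)\Leftrightarrow(2)$, appears to be new. It is not needed for Theorem 1.

### Sources of the ideas

Measuring a vector by the norm of an order bound for its expansion is the idea of [2]. For $\sigma$-order bases, the conclusion of Proposition 4 is equivalent to their estimate for $\rho$. The successive approximation in its proof is the classical Banach–Schauder argument, in the form for convex sets studied by Jameson [6]. Passing from a maximal estimate and a dense set to convergence follows the pattern of Banach's principle; see [7] for a lattice version. Lemma 2 is a variant of [1, Lemmas 2.1 and 2.3], and our argument for $(1)\Leftrightarrow(2)$ is that of [1]. All of these steps are proved in full below.

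## 2. Proof of Theorem 1

Throughout, $C$ is any one of $\mathsf o,\sigma\mathsf o,\mathsf u$. The positive cone of $X$ is closed, so inequalities pass to norm limits. All infinite sums in this section are norm sums.

**Lemma 2.** *A sequence is $C$-null if and only if it has a nonempty set $Z$ of eventual bounds such that*

- *for $C=\mathsf o$: $\ \inf Z=0$;*
- *for $C=\sigma\mathsf o$: $\ \inf Z=0$ and $Z$ is countable;*
- *for $C=\mathsf u$: $\ \inf_{z\in Z}\|z\|=0$.*

*Proof.* Necessity is clear. For sufficiency in the first two cases, note that finite infima of eventual bounds are eventual bounds. Use the net of all finite infima from $Z$, or the sequence $z_1\wedge\dots\wedge z_m$ if $Z=\{z_1,z_2,\dots\}$. In the third case, choose $z_m\in Z$ with $\|z_m\|\le2^{-m}$ and put $w=\sum_m mz_m$. Then $z_m\le w/m$. ∎

Call such a set $Z$ a *witness*. The $C$-null sequences form a vector space: $Z+Z'$ witnesses a sum and $|\lambda|Z$ witnesses a scalar multiple. Every $C$-null sequence is order bounded, since an eventual bound misses only finitely many terms.

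**Lemma 3 (dominated convergence).** *For each $j\ge0$, let $(r_n^j)_n$ be $C$-null with $|r_n^j|\le u_j$ for all $n$. If $\sum_j\|u_j\|<\infty$, then the sequence $r_n=\sum_jr_n^j$ is $C$-null.*

*Proof.* Let $Z_J$ be a witness for the finite sum $\big(\sum_{j\le J}r_n^j\big)_n$. Put $t_J=\sum_{j>J}u_j$, so that $\|t_J\|\to0$. Every element of
$$Z=\bigcup_J\,(Z_J+t_J)$$
is an eventual bound of $(r_n)$. We check that $Z$ is a witness.

If $C=\mathsf u$, then $\inf_{z\in Z}\|z\|\le\|t_J\|\to0$. In the other two cases, let $y$ be a lower bound of $Z$. Then $y-t_J\le\inf Z_J=0$ for every $J$, so $y\le0$. Hence $\inf Z=0$. Finally, $Z$ is countable if every $Z_J$ is. ∎

Given a $C$-basis $(e_n)$, put
$$R_nx=x-\sum_{k\le n}e_k^\sharp(x)e_k\qquad(n\ge0),$$
so that $R_0x=x$. By uniqueness of expansions, the maps $e_n^\sharp$ and $R_n$ are linear and each $e_n$ is nonzero. For the same reason, if $v\in\operatorname{span}(e_k)$, then $R_nv=0$ for all large $n$.

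**Proposition 4.** *Let $(e_n)$ be a $C$-basis for a Banach lattice $X$. There is a constant $M$ such that, for every $x\in X$, some $u\in X$ satisfies*
$$|R_nx|\le u\ \text{ for all }n\ge0,\qquad \|u\|\le M\|x\|.$$

*Proof.* Let
$$B=\{x\in X:\text{there is $u$ with $\|u\|\le1$ and $|R_nx|\le u$ for all $n\ge0$}\}.$$
This set is convex and symmetric. Since $C$-null sequences are order bounded, $X=\bigcup_{k\geq 1}kB$. By Baire's theorem $\overline B$ has an interior point. Being convex and symmetric, it contains a closed ball of some radius $\delta>0$ about $0$.

Let $\|x\|\le\delta$ and put $y_0=x$. Given $y_j$ with $\|y_j\|\le\delta$, choose $x_j\in B$ with $\|y_j-x_j\|\le\delta/2$, and put $y_{j+1}=2(y_j-x_j)$. This gives $x=\sum_{j\ge0}2^{-j}x_j$. Choose $u_j$ for $x_j$ as in the definition of $B$, and set
$$r_n=\sum_{j\ge0}2^{-j}R_nx_j,\qquad u=\sum_{j\ge0}2^{-j}u_j.$$
Then $|r_n|\le u$ and $\|u\|\le2$. By Lemma 3, $(r_n)$ is $C$-null.

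Each $R_{n-1}x_j-R_nx_j$ lies in the closed subspace $\mathbb Re_n$. Hence $r_{n-1}-r_n=a_ne_n$ for some scalar $a_n$. Since $r_0=x$, it follows that
$$r_n=x-\sum_{k\le n}a_ke_k.$$
Thus $(a_k)$ is a $C$-expansion of $x$, and uniqueness gives $r_n=R_nx$. By homogeneity, $M=2/\delta$ works. ∎

**Proof of Theorem 1.**

$(1)\Leftrightarrow(2)$. Since $X=[e_n]$ is separable, every set $Z\subseteq X$ has a countable dense subset. That subset has the same lower bounds as $Z$. By Lemma 2, the $\mathsf o$-null and $\sigma\mathsf o$-null sequences coincide, and therefore so do the two kinds of expansion.

$(2)\Rightarrow(3)$. Let $x\in X$ and $v\in\operatorname{span}(e_k)$. For large $n$ we have $R_nx=R_n(x-v)$. By Proposition 4, $(R_nx)$ therefore has an eventual bound of norm at most $M\|x-v\|$. Since $x\in[e_n]$, this can be made arbitrarily small, so $(R_nx)$ is $\mathsf u$-null by Lemma 2. Thus $(e_k^\sharp(x))$ is a uniform expansion of $x$. It is the only one, because every uniform expansion is a $\sigma$-order expansion.

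$(3)\Rightarrow(4)$. Proposition 4 gives
$$|e_n^\sharp(x)|\,\|e_n\|=\|R_{n-1}x-R_nx\|\le2M\|x\|,\tag{$*$}$$
so each $e_n^\sharp$ is continuous. The uniform expansion of $x$ converges to $x$ in norm. If $x=\sum_ka_ke_k$ is any norm expansion, applying $e_n^\sharp$ gives $a_n=e_n^\sharp(x)$. So $(e_n)$ is a Schauder basis with the same functionals.

This also proves continuity of the functionals under each of (1), (2) and (3). Under (4) alone, continuity is Banach's classical theorem [5, p. 111], which is recovered below as well. ∎

## 3. Further consequences

**The maximal inequality.** With $u$ as in Proposition 4, we have $|P_nx|=|R_0x-R_nx|\le2u$. Hence
$$\Big\|\bigvee_{n\le N}|P_nx|\Big\|\le2M\|x\|\qquad(x\in X,\ N\ge1).$$
This recovers the quantitative part of [2, Theorem A].

**Basic sequences.** Suppose only that each vector of $Y=[e_n]\subseteq X$ has a unique uniform expansion. The proof of Proposition 4 applies unchanged with $B\subseteq Y$, using Baire's theorem in $Y$ and order bounds in $X$. The proof of $(3)\Rightarrow(4)$ then shows that $(e_n)$ is a Schauder basis of $Y$ with continuous functionals. This is [1, Theorem 2.2].

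Every Banach space embeds isometrically in a space $C(K)$, where uniform and norm convergence agree. So this argument includes Banach's theorem that the coordinate functionals of a Schauder basis are continuous.

**Bases without dense span.** Proposition 4 does not assume $X=[e_n]$. It applies, for example, to the unit vectors of $\ell_\infty$, which form an order basis of a nonseparable lattice. This leads to the following extension.

**Theorem 5.** *A sequence $(e_n)$ in an arbitrary Banach lattice $X$ is an order basis if and only if it is a $\sigma$-order basis. In that case the two systems of coordinate functionals agree and are continuous, and the expansion of $x$ converges uniformly exactly when $x\in[e_n]$.*

*Proof.* Suppose $(e_n)$ is a basis of either kind. By Proposition 4, the estimate $(*)$ holds, so the functionals $e_n^\sharp$ are continuous. They also separate points: if they all vanish at $x$, then the constant sequence $x$ is $\mathsf o$-null, so $x=0$.

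In the dual Banach lattice $X^*$, put
$$\varphi=\sum_n2^{-n}\frac{|e_n^\sharp|}{\|e_n^\sharp\|}.$$
Since $|f(x)|\le|f|(x)$ for $f\in X^*$ and $x\ge0$, we have $\varphi(x)>0$ whenever $x>0$.

We now use the classical argument that a strictly positive functional gives the countable sup property (see [8]). Let $(r_n)$ be any $\mathsf o$-null sequence, and let $Z$ be the set of all its eventual bounds. Then $\inf Z=0$, and $Z$ is closed under finite infima. Choose $z_m\in Z$ with $\varphi(z_m)\to c:=\inf\varphi(Z)$.

Suppose $y\le z_m$ for all $m$, and let $z\in Z$. Then
$$(y-z)^+\le(z_m-z)^+=z_m-z_m\wedge z,$$
so $\varphi\big((y-z)^+\big)\le\varphi(z_m)-c\to0$. Hence $y\le z$. As $z\in Z$ was arbitrary, $y\le0$. Thus $\inf_mz_m=0$, and $(r_n)$ is $\sigma\mathsf o$-null by Lemma 2.

So order and $\sigma$-order convergence agree for all sequences in $X$, and the two notions of basis coincide, with the same functionals. If $x\in[e_n]$, the proof of $(2)\Rightarrow(3)$ shows that its expansion converges uniformly. Conversely, uniform convergence implies norm convergence, which forces $x\in[e_n]$. ∎

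## References

1. A. Avilés, C. Rosendal, M. A. Taylor and P. Tradacete, *Coordinate systems in Banach spaces and lattices*, Ann. Sci. Éc. Norm. Supér., to appear; arXiv:2406.11223.
2. A. Avilés, C. Rosendal, M. A. Taylor and P. Tradacete, *Coordinate systems and maximal order complexity in Banach lattices*, arXiv:2610.33462 (2026).
3. M. A. Taylor and V. G. Troitsky, *Bibasic sequences in Banach lattices*, J. Funct. Anal. 278 (2020), 108448; arXiv:1907.07589.
4. A. Gumenchuk, O. Karlova and M. Popov, *Order Schauder bases in Banach lattices*, J. Funct. Anal. 269 (2015), 536–550.
5. S. Banach, *Théorie des opérations linéaires*, Warsaw, 1932.
6. G. J. O. Jameson, *Convex series*, Proc. Cambridge Philos. Soc. 72 (1972), 37–47.
7. A. Dobrick, *Banach's principle in vector lattices*, arXiv:2608.14272 (2026).
8. C. D. Aliprantis and O. Burkinshaw, *Locally Solid Riesz Spaces with Applications to Economics*, 2nd ed., Amer. Math. Soc., 2003.
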